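\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\newtheorem*{Example}{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\BB}{\mathbb B}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\bx}{\square}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator*{\CT}{CT}

\title{Combinatorial Formulae for Toroidal Bethe Vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the vector-valued weight functions (off-shell Bethe vectors) for evaluation modules over the quantum toroidal algebra of $\gl_N$ and for their tensor products. The coordinates in the Ringel--Hall basis of the cyclic quiver are symmetrizations of explicit products. When the variables of one color are absent, the formulae become those of Tarasov and Varchenko.
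\end{abstract}

\section*{Introduction}

This paper extends the combinatorial formulae of Tarasov and Varchenko \cite{TV} for nested Bethe vectors from $\gl_N$ to the affine Lie algebra $\widehat{\gl}_N$. The formulae of \cite{TV} concern highest weight $U_q(\gl_N)$-modules, on which the quantum loop algebra acts through the evaluation homomorphism. That homomorphism has an affine counterpart \cite{Mi,FJM}, through which the quantum toroidal algebra acts on highest weight $U_q(\widehat{\gl}_N)$-modules. The resulting Verma modules are realized in the $K$-theory of affine Laumon spaces \cite{N3}. We find the weight functions of these evaluation modules for every $N$, every highest weight and any number of variables of each color. We obtain analogues of both trigonometric formulae \cite[Corollaries 6.3 and 6.5]{TV}, and a characterization of the coordinates in an arbitrary basis.

For the Yangian of $\gl_N$, Kosmakov and Tarasov \cite{KT1,KT2} extended \cite{TV} to recursions based on the subalgebras $\gl_m\oplus\gl_{N-m}$. Enriquez, Khoroshkin and Pakuliak \cite{EKP} defined weight functions for untwisted quantum affine algebras as projections of products of currents. For $\gl_N$ their definition agrees with the nested Bethe ansatz \cite{KPT,KP,OPS}, and it is the definition that we use. For recent work on other classical types see \cite{LPR}. In the toroidal case, off-shell Bethe vectors are known for Fock modules: see \cite{FJMM} for $N=1$, and \cite{AO} for the modules attached to Nakajima varieties. We know of no earlier formula for toroidal evaluation modules with $N\geqslant2$.

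The proofs in \cite{TV,KT1,KT2} go by induction on the rank and produce ordered products of root vectors. A cyclic Dynkin diagram has no end from which to start the induction, and it has imaginary roots. We replace the ordered products by the basis of isomorphism classes in the Hall algebra of the cyclic quiver. We replace the induction by a description of the coordinates through their zeros and growth.

Our tool is the shuffle realization of the toroidal algebra due to Negu\c t \cite{N1,N2}. The dimension estimate in Lemma~\ref{dim} adapts an argument of \cite{FHHSY,N1}. Formula \eqref{layers} was suggested by localization formulae for motivic Chern classes of orbits \cite{FRW}. Functions of the same shape as ours occur in \cite{N1} for a single segment, and in \cite{BHMPS} for $N=1$. The formula for tensor products is the toroidal form of the coproduct property in \cite{EKP}. The two parameters of the toroidal algebra are generic throughout, and we do not discuss transfer matrices or Bethe equations.

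Sections \ref{s:not} and \ref{s:wf} contain the definitions and the results that we quote. The theorems are stated in Section~\ref{s:main} and proved in Sections \ref{s:proof} and \ref{s:tensor}.

\section{Basic notation}\label{s:not}

Let $N\geqslant1$ and $I=\Z/N\Z$. Fix complex numbers $q,\kappa$ that are algebraically independent over $\Q$. Our $q$ is the square of the parameter $q$ in \cite{TV}. Set $[n]=(q^n-1)/(q-1)$, $[n]!=[1]\cdots[n]$, and
\[
\alpha(u,s)=\frac{u-qs}{u-s},\qquad \beta(u,s)=\frac{u-q^{-1}s}{u-s}=q^{-1}\alpha(s,u).
\]
Each variable $u$ has a \emph{color} $\col u\in I$. For variables $u,s$ of colors $i,j$ put
\[
\zeta(u,s)=\zeta_{ij}(u,s)=\alpha(u,s)^{\delta_{ij}}\,\beta(u,\kappa s)^{\delta_{i,j+1}}.
\]
A set in place of an argument of $\alpha$, $\beta$, $\zeta$ stands for the product over its elements.

A collection $t$ of variables has \emph{type} $\xi\in\Z_{\geqslant0}^I$ if its part $t^i$ of color $i$ has $\xi^i$ elements. A function of $t$ is called symmetric if it is symmetric in each $t^i$. We write $\Sym$ for the sum over all $\xi!=\prod_i\xi^i!$ permutations that preserve colors. For $n$ variables of one color we have the classical identity
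\begin{equation}\label{fact}
\Sym\prod_{a<b}\alpha(t_a,t_b)=[n]!.
\end{equation}
For $A\subset t$, the notation $A\to\infty$ or $A\to0$ means that generic values of the variables in $A$ are multiplied by a common factor tending to $\infty$ or $0$.

Let $D(t)=\prod(y-\kappa x)$, the product over ordered pairs of distinct variables with $\col y=\col x+1$. Denote by $\cS_\xi$ the space of functions $F=r/D$ of a collection of type $\xi$, where the \emph{numerator} $r$ is a symmetric Laurent polynomial that obeys the \emph{wheel conditions}
\begin{equation}\label{wheel}
r\big|_{y=\kappa x,\ y'=q^{-1}y}=0,\qquad r\big|_{y=\kappa x,\ x'=qx}=0.
\end{equation}
Here the variables are distinct, $x,x'$ have any color $i$, and $y,y'$ have color $i+1$. The \emph{shuffle algebra} is $\cS=\bigoplus_\xi\cS_\xi$ with the product
\[
(F*G)(t)=\sum_{t=A\sqcup B}F(A)\,G(B)\,\zeta(A,B).
\]
It is graded by type and by homogeneous degree. The subalgebra $\cS_{\leqslant0}$ (resp.\ $\cS_{<0}$) consists of the functions that stay bounded (resp.\ tend to zero) as $A\to\infty$, for each nonempty $A$. The subalgebras $\cS_{\geqslant0}$ and $\cS_{>0}$ are defined in the same way with $A\to0$. These four subalgebras are graded, and their components of fixed type and degree are finite-dimensional. The algebras $\cS_{\leqslant0}$ and $\cS_{\geqslant0}$ have the same part of degree zero, which we denote by $\cS^0$. We write $F^0$ for the degree zero component of $F$.

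A \emph{segment} $(a,l)$, where $a\in I$ and $l\geqslant1$, is a row of $l$ boxes of colors $a,a+1,\dots,a+l-1$. The \emph{depth} of a box $\bx$ is the number of boxes before it, and its \emph{height} is the number of boxes after it. The next and the previous box, when they exist, are denoted by $\bx^+$ and $\bx^-$. A \emph{multisegment} $M$ is a finite multiset of segments. Its type $|M|$ counts its boxes by color. Let $p(\xi)$ be the number of multisegments of type $\xi$. For $d\in\Z^I_{\geqslant0}$, the multisegment of type $d$ whose segments all have length one is also denoted by $d$.

Multisegments label the nilpotent representations of the cyclic quiver with arrows $i\to i+1$: the boxes form a basis, and the arrows send $\bx$ to $\bx^+$ and last boxes to zero. Over a finite field, the number of subrepresentations of $M$ isomorphic to $L$ with quotient isomorphic to $L'$ is a polynomial $g^M_{L,L'}$ in the size of the field. The \emph{Hall algebra} $H_q$ has the basis $u_M$ and the product
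\[
u_L\,u_{L'}=\sum_M g^M_{L,L'}(q)\,u_M .
\]
It is generated by the elements $u_d$, $d\in\Z^I_{\geqslant0}$. For these facts see \cite{R,VV,S}, and \cite[Chapter II]{Mac} for $N=1$.

\section{Toroidal weight functions}\label{s:wf}

The quantum toroidal algebra $\cE$ of $\gl_N$ is generated by the coefficients of the series
\[
e_i(u)=\sum_{k\in\Z}e_{i,k}u^{-k},\qquad f_i(u)=\sum_{k\in\Z}f_{i,k}u^{-k},\qquad \psi^\pm_i(u)=\sum_{k\geqslant0}\psi^\pm_{i,\pm k}u^{\mp k},\qquad i\in I.
\]
The second subscript is the degree. The elements $\psi^\pm_{i,k}$ commute, the $\psi^\pm_{i,0}$ are invertible, and
\begin{gather}
\psi^\pm_i(u)f_j(s)=\frac{\zeta_{ji}(s,u)}{\zeta_{ij}(u,s)}\,f_j(s)\psi^\pm_i(u),\qquad
\psi^\pm_i(u)e_j(s)=\frac{\zeta_{ij}(u,s)}{\zeta_{ji}(s,u)}\,e_j(s)\psi^\pm_i(u),\label{psif}\\
[e_i(s),f_j(u)]=\delta_{ij}\,\delta(s/u)\bigl(\psi_i^+(u)-\psi_i^-(u)\bigr).\label{ef}
\end{gather}
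The fractions are expanded in powers of $u^{\mp1}$, and $\delta(u)=\sum_{k\in\Z}u^k$. The remaining relations are the quadratic and Serre relations. By \cite{N1,N2} they can be stated as follows. The rule $e_{i,k}\mapsto u^k$, $\col u=i$, identifies the subalgebra generated by the $e_{i,k}$ with $\cS$. The rule $f_{i,k}\mapsto u^k$ extends to an anti-isomorphism $X\mapsto\widehat X$ from the subalgebra $U$ generated by the $f_{i,k}$ onto $\cS$.

Let $U_{\geqslant0}$, $U_{<0}$, $U^0$ be the preimages in $U$ of $\cS_{\geqslant0}$, $\cS_{<0}$, $\cS^0$. The algebra $U^0$ is the negative half of the \emph{horizontal subalgebra} of $\cE$, which is the quantum group of $\widehat{\gl}_N$ \cite{N1}. The Drinfeld coproduct is given by $\Delta\psi_i^\pm(u)=\psi_i^\pm(u)\otimes\psi_i^\pm(u)$ and
\begin{equation}\label{Dl}
\Delta e_i(u)=e_i(u)\otimes\psi_i^+(u)+1\otimes e_i(u),\qquad \Delta f_i(u)=f_i(u)\otimes1+\psi_i^-(u)\otimes f_i(u).
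\end{equation}
We write $\Delta a=a_{(1)}\otimes a_{(2)}$, with summation understood. The symbol $\CT$ denotes the constant term of the expansion in the indicated domain.

\begin{thm}[\cite{N1,N2}]\label{Neg}
{\rm(i)} There is a nondegenerate pairing of $\cS$ and $U$, nonzero only on elements of equal types and opposite degrees, such that for $\col t_a=i_a$,
\begin{align}
\la F,f_{i_1,k_1}\cdots f_{i_n,k_n}\ra&=\CT_{|t_1|\gg\dots\gg|t_n|}\frac{t_1^{k_1}\cdots t_n^{k_n}F(t)}{\prod_{a<b}\zeta(t_a,t_b)},\label{pair1}\\
\la e_{i_1,k_1}\cdots e_{i_n,k_n},X\ra&=\CT_{|t_1|\ll\dots\ll|t_n|}\frac{t_1^{k_1}\cdots t_n^{k_n}\widehat X(t)}{\prod_{a<b}\zeta(t_b,t_a)}.\label{pair2}
\end{align}

{\rm(ii)} The multiplication maps $\cS_{>0}\otimes\cS_{\leqslant0}\to\cS$ and $U_{<0}\otimes U_{\geqslant0}\to U$ are bijective, and
$\la G'*G,X'X\ra=\la G',X'\ra\la G,X\ra$ for $G'\in\cS_{>0}$, $G\in\cS_{\leqslant0}$, $X'\in U_{<0}$, $X\in U_{\geqslant0}$.

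{\rm(iii)} The pairing extends to the algebras generated by $\cS$, $\psi^+_{i,k}$ and by $U$, $\psi^-_{i,k}$ so that
\begin{gather*}
\la a,bb'\ra=\la a_{(1)},b\ra\la a_{(2)},b'\ra,\qquad \la aa',b\ra=\la a,b_{(2)}\ra\la a',b_{(1)}\ra,\\
\la a_{(2)},b_{(2)}\ra\,a_{(1)}b_{(1)}=\la a_{(1)},b_{(1)}\ra\,b_{(2)}a_{(2)}.
\end{gather*}
If $a\in\cS_{\leqslant0}$, then $a_{(1)}\in\cS_{\leqslant0}$. If $b\in U_{\geqslant0}$, then $b_{(2)}\in U_{\geqslant0}$.
\end{thm}

\begin{rem}
This is \cite[Theorem 1.1 and Sections 2, 3]{N2} for the cyclic quiver, with the opposite product and coproduct, and with the functions divided by $D$ up to a monomial. The parameters of \cite{FJM} are $(q_1,q_2,q_3)=(q/\kappa,1/q,\kappa)$. Our $\zeta_{ij}$ differ from the customary ones by constant factors. Changing these constants amounts to multiplying the generators by operators that are scalar on each graded component of a module.
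\end{rem}

By part (ii), there are dual homogeneous bases $(G_p)$ of $\cS_{\leqslant0}$ and $(X_p)$ of $U_{\geqslant0}$, and dual homogeneous bases $(G'_r)$ of $\cS_{>0}$ and $(X'_r)$ of $U_{<0}$. In particular $\cS^0$ and $U^0$ are dual. The \emph{universal weight function} is the series
\[
w_\xi(t)=\sum_p G_p(t)\,X_p,
\]
the sum over the basis elements of type $\xi$. Let $P:U\to U_{\geqslant0}$ be the projection $P(X'X)=\varepsilon(X')X$, where $X'\in U_{<0}$, $X\in U_{\geqslant0}$, and $\varepsilon$ takes the component of type zero. Then $P(Z)=\sum_p\la G_p,Z\ra X_p$, and \eqref{pair1} gives
\begin{equation}\label{proj}
P\bigl(f_{i_1}(t_1)\cdots f_{i_n}(t_n)\bigr)=w_\xi(t)\prod_{a<b}\zeta(t_a,t_b)^{-1},\qquad |t_1|\gg\dots\gg|t_n|.
\end{equation}
Thus $w_\xi(t)$ is the projection of a product of currents, as in \cite{EKP}. If $\xi^0=0$, only the currents of the quantum loop algebra of $\gl_N$ occur, and $w_\xi(t)$ gives the nested Bethe vectors of \cite{TV} up to normalization \cite{KPT,KP,OPS}.

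All $\cE$-modules below are graded by types $\xi\in\Z_{\geqslant0}^I$, so that $f_{i,k}$ raises and $e_{i,k}$ lowers $\xi^i$ by one. A vector $v$ of type zero is \emph{singular of weight} $(\psi_i)_{i\in I}$ if $\psi^+_i(u)$ and $\psi^-_i(u)$ act on it by the expansions of a rational function $\psi_i(u)$ at $\infty$ and $0$.

We need the following facts on \emph{evaluation modules}, see \cite{Mi} and \cite[Sections 4, 5]{FJM}. Let $V$ be a highest weight module over the horizontal subalgebra, with highest weight vector $v$ and highest weight $(\Lambda_i)_{i\in I}$. Assume that the level is related to $\kappa$ by $\kappa^Nq^{\sum\Lambda_i}=1$. For any $z_0\in\C^\times$ the action on $V$ extends to $\cE$ so that $v$ is singular of weight
\begin{equation}\label{hw}
\psi_i(u)=\gamma_i\,\frac{u-\kappa^{-1}z_{i+1}}{u-z_i},\qquad z_{i+1}=\kappa\,q^{\Lambda_i}z_i,
\end{equation}
with nonzero constants $\gamma_i$. We denote this $\cE$-module by $V(z)$. Every point $z\in(\C^\times)^I$ occurs. Each $V(z)$ is a quotient of the evaluation Verma module. The latter depends continuously on the parameters and is irreducible for a dense set of them. Set
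\[
\lambda(t)=\prod_{u\in t}\Bigl(1-\frac{z_{\col u}}u\Bigr),\qquad \BB_\xi(t)=\lambda(t)\,w_\xi(t).
\]
We call $\BB_\xi(t)v$ the (\emph{toroidal}) \emph{vector-valued weight function} of $V(z)$.

\section{Combinatorial formulae for toroidal weight functions}\label{s:main}

For $d\in\Z^I_{\geqslant0}$ define $Y_d\in U^0$ of type $d$ by
\[
\widehat Y_d=\prod\beta(y,\kappa x),
\]
the product over the same pairs as in $D$. This function obeys \eqref{wheel} and is bounded as $A\to\infty$ or $A\to 0$, so it does lie in $\cS^0$. If $d$ is one box of color $i$, then $Y_d=f_{i,0}$.

Let $M$ be a multisegment of type $\xi$. List its segments by nondecreasing length. Write $\bx\prec\bx'$ if $\bx$ has greater depth than $\bx'$, or if the depths are equal and $\bx$ lies in an earlier segment. Label the variables $t$ by the boxes of $M$, respecting colors, and set
\begin{equation}\label{W}
W_M(t)=\Sym\Biggl[\,\prod_{\bx}\frac{t_{\bx}-z_{\col\bx}}{t_{\bx}-\kappa t_{\bx^-}}\prod_{\substack{\bx\prec\bx'\\ \col\bx=\col\bx'}}\alpha(t_{\bx},t_{\bx'})\,\beta(t_{\bx^+},\kappa t_{\bx'})\Biggr].
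\end{equation}
Here and below, a fraction or a factor $\alpha$, $\beta$ that refers to a nonexistent box is omitted.

\begin{thm}\label{main}
There is an algebra isomorphism $H_q\to U^0$ such that $u_d\mapsto Y_d$ for all $d$. Let $f_M$ be the image of $u_M$. Then for any evaluation module $V(z)$ with highest weight vector $v$, and any $\xi\in\Z^I_{\geqslant0}$,
\begin{equation}\label{BW}
\BB_\xi(t)\,v=\sum_{|M|=\xi}W_M(t)\,f_M\,v .
\end{equation}
\end{thm}

In a Verma module the vectors $f_Mv$ form a basis, and the $W_M$ are the coordinates of the weight function.

\begin{Example}
Let $N\geqslant2$ and $\xi^0=0$. The segments are intervals $\sigma=\{a,\dots,b\}\subset\{1,\dots,N-1\}$, and $f_\sigma=[f_{b,0},[\dots,[f_{a+1,0},f_{a,0}]\dots]]$. If $\sigma$ occurs $m_\sigma$ times in $M$, then $f_M$ is the product of the elements $f_\sigma^{m_\sigma}/[m_\sigma]!$ in the lexicographic order of the pairs $(a,b)$. Rescaling the variables of color $a$ and $z_a$ by $\kappa^a$ removes $\kappa$. Up to normalization, \eqref{BW} is then \cite[Corollary 6.5]{TV}.
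\end{Example}

\begin{Example}
Let $N=2$, $\xi=(1,1)$ and $Y=Y_{(1,1)}$. Then
\[
\BB_\xi(t)v=Yv+\frac{t^1-z_1}{t^1-\kappa t^0}\,(f_{1,0}f_{0,0}-Y)v+\frac{t^0-z_0}{t^0-\kappa t^1}\,(f_{0,0}f_{1,0}-Y)v .
\]
The element $Y$ is not a polynomial in $f_{0,0}$ and $f_{1,0}$. It involves the Heisenberg part of $\widehat{\gl}_2$.
\end{Example}

Define the order $\prec'$ like $\prec$, with height in place of depth, and set
\[
\overline W_M(t)=\Sym\Biggl[\,\prod_{\bx}\frac{\kappa t_{\bx^-}-z_{\col\bx}}{\kappa t_{\bx^-}-t_{\bx}}\prod_{\substack{\bx\prec'\bx'\\ \col\bx=\col\bx'}}\beta(t_{\bx},t_{\bx'})\,\alpha(\kappa t_{\bx^-},t_{\bx'})\Biggr].
\]

\begin{thm}\label{mirror}
There is an algebra anti-isomorphism $H_{1/q}\to U^0$ such that
\[
u_d\mapsto q^{\sum_id^i(d^i-1)/2}\sum_{|M|=d}f_M
\]
for all $d$. Let $\bar f_M$ be the image of $u_M$. In the notation of Theorem~\ref{main},
\begin{equation}\label{BWbar}
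\BB_\xi(t)\,v=\sum_{|M|=\xi}\overline W_M(t)\,\bar f_M\,v .
\end{equation}
\end{thm}

For $\xi^0=0$ this is \cite[Corollary 6.3]{TV}, again up to normalization.

To describe the coordinates in other bases, let $\cF_\xi$ be the space of functions $F=r/D\in\cS_\xi$ such that
\begin{enumerate}\itemsep=0pt
\item[a)] $F\in\cS_{\leqslant0}$ and $F\prod_{u\in t}u\in\cS_{>0}$;
\item[b)] $r=0$ whenever $y=\kappa x=z_j$ for variables $y$, $x$ of colors $j$, $j-1$.
\end{enumerate}

\begin{thm}\label{char}
Assume that $z_{i+1}\neq\kappa z_i$ for all $i\in I$. Then the functions $W_M$, $|M|=\xi$, form a basis of $\cF_\xi$, and $F\mapsto F^0$ is a bijection $\cF_\xi\to\cS^0_\xi$. For any basis $(Z_a)$ of $U^0_\xi$,
\[
\BB_\xi(t)\,v=\sum_aF_a(t)\,Z_a\,v,
\]
where $F_a$ is the unique element of $\cF_\xi$ such that $\la F_a,Z_b\ra=\delta_{ab}$ for all $b$.
\end{thm}

Let $V_1$, $V_2$ be $\cE$-modules and let $\tau$ be a formal variable. Twist the action on $V_2$ by multiplying the elements of degree $k$ by $\tau^k$; for an evaluation module this replaces $z$ by $\tau z$. Then \eqref{Dl} defines an action of $\cE$ on $\bigoplus_\xi(V_1\otimes V_2)_\xi((\tau))$. The operator $J=\sum_pG_p\otimes X_p$, the sum over all types, is unipotent on each summand. We define the \emph{tensor product} of $V_1$ and $V_2$ by letting $a\in\cE$ act as $J\Delta(a)J^{-1}$. For quantum affine algebras this twist turns the Drinfeld coproduct into the standard one \cite{KhT,EKP}. See \cite{N4} for coproducts of this kind on general quantum loop algebras.

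\begin{thm}\label{tensor}
Let $v_1\in V_1$, $v_2\in V_2$ be singular vectors, and let $(\psi_i)$ be the weight of $v_1$. Then
\[
w_\xi(t)\,(v_1\otimes v_2)=\sum_{t=A\sqcup B}\zeta(A,B)\prod_{u\in B}\psi_{\col u}(u)\ \,w_\eta(A)\,v_1\otimes w_{\xi-\eta}(B)\,v_2,
\]
where $\eta$ is the type of $A$ and the functions $\psi_i$ are expanded at infinity.
\end{thm}

Applied repeatedly and combined with \eqref{BW} or \eqref{BWbar}, this gives the weight function of a tensor product of any number of evaluation modules.

\begin{rem}
The numerators of $W_M$ and $\overline W_M$ have coefficients in $\Z[q^{\pm1},\kappa^{\pm1},z_i]$. So the coordinates of the weight function have no poles at special levels, such as the integrable or critical ones, or at roots of unity. They also have finite limits when $q$, $\kappa$, $z_i$ and the variables are written as $e^{\epsilon}$, $e^{\epsilon k}$, $e^{\epsilon x_i}$, $e^{\epsilon u}$ and $\epsilon\to0$. For $\xi^0=0$ these limits are the symmetrized functions in \cite[Corollaries 3.2 and 3.4]{TV}, up to sign and shifts of the variables.
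\end{rem}

\section{Proofs of Theorems \ref{main}, \ref{mirror} and \ref{char}}\label{s:proof}

We first show that the coordinates of the weight function lie in $\cF_\xi$ and that $\dim\cF_\xi\leqslant p(\xi)$. Then we check that $W_M\in\cF_\xi$. The last step, Proposition~\ref{pieri}, shows that the functions $W^0_M$ are dual to the Hall basis.

\begin{lem}\label{rel}
Let $V(z)$ be irreducible. Put $v_j=f_{j,0}v$ and
\[
\omega_{ij}(u)=(1-z_i/u)\,(u-qz_j)^{\delta_{ij}}(u-q^{-1}\kappa z_j)^{\delta_{i,j+1}}.
\]
Then $(1-z_i/u)f_i(u)v=0$ and $\omega_{ij}(u)f_i(u)v_j=0$ for all $i,j\in I$.
\end{lem}

\begin{proof}
By irreducibility, a vector of nonzero type that is killed by all $e_{l,k}$ is zero. The function $(1-z_i/u)\psi_i(u)$ is a Laurent polynomial, so its two expansions agree. By \eqref{ef}, all $e_{l,k}$ kill $(1-z_i/u)f_i(u)v$. This proves the first relation, that is, $f_j(s)v=\delta(z_j/s)v_j$.

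By \eqref{psif}, the series $\psi_i^\pm(u)$ act on $v_j$ by the expansions of $\psi_i(u)\zeta_{ji}(z_j,u)/\zeta_{ij}(u,z_j)$. The product of this function and $\omega_{ij}(u)$ is
\[
\gamma_i\Bigl(1-\frac{z_{i+1}}{\kappa u}\Bigr)(u-z_j)^{\delta_{ij}}(u-\kappa z_j)^{\delta_{i,j+1}}\,\zeta_{ji}(z_j,u).
\]
It is a Laurent polynomial, because the denominator of $\zeta_{ji}(z_j,u)$ is $(z_j-u)^{\delta_{ij}}(z_j-\kappa u)^{\delta_{j,i+1}}$. Moreover, $e_{l,k}v_j$ is a multiple of $v$, and $\omega_{ij}(u)f_i(u)v=0$. Hence all $e_{l,k}$ kill $\omega_{ij}(u)f_i(u)v_j$.
\end{proof}

\begin{lem}\label{reg}
Let $v'$ be a vector in a $U$-module $V$, and let $\omega_i$ be Laurent polynomials such that $\omega_i(u)f_i(u)v'=0$ for all $i$. Put $\omega(t)=\prod_{u\in t}\omega_{\col u}(u)$. Then $\omega w_\xi v'$ has finitely many homogeneous components, so it lies in $\cS_\xi\otimes V$. If $\omega=\lambda$, it satisfies condition {\rm a)}.
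\end{lem}

\begin{proof}
We use induction on $\xi$, the case $\xi=0$ being trivial. Let $Z$ be a coefficient of a series $f_{i_1}(t_1)\cdots f_{i_n}(t_n)$ of type $\xi\ne0$, and let $Z^\omega$ be the same coefficient of this series multiplied by $\omega(t)$. Then $Z^\omega v'=0$, and $\la F,Z^\omega\ra=\la\omega F,Z\ra$ by \eqref{pair1}. Expanding $Z^\omega$ in the basis $X'_rX_p$ by Theorem~\ref{Neg}(ii), we get
\[
\sum_{r,p}\bigl\la(\omega G'_r)*(\omega G_p),Z\bigr\ra\,X'_rX_p\,v'=0.
\]
The elements $Z$ span $U_\xi$. Therefore, in each degree,
\begin{equation}\label{rec}
\omega w_\xi v'=-\sum_{r:\ \eta_r\ne0}(\omega G'_r)*X'_r\bigl(\omega w_{\xi-\eta_r}v'\bigr),
\end{equation}
where $\eta_r$ is the type of $G'_r$. These $G'_r$ have positive degrees. By the induction assumption, the right side has finitely many terms in each degree, and its degrees are bounded below. The degrees on the left side are bounded above. This proves the first claim.

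Multiplication by $\lambda$ preserves $\cS_{\leqslant0}$, and multiplication by the polynomial $\lambda\prod_{u\in t}u$ preserves $\cS_{>0}$. The first half of a) now follows from the definition of $w_\xi$, and the second half follows from \eqref{rec} by induction.
\end{proof}

\begin{prop}\label{inF}
If $V(z)$ is irreducible, then $\BB_\xi(t)v\in\cF_\xi\otimes V(z)$.
\end{prop}

\begin{proof}
By the two lemmas, only condition b) remains to be checked. Let $X\in U$. For $k\geqslant0$ we have $P(Xf_{j,k})v=P(X)f_{j,k}v=z_j^kP(X)v_j$. For $k\ll0$ we have $P(Xf_{j,k})=0$, since $P$ preserves degrees. Hence $(1-z_j/u)P\bigl(Xf_j(u)\bigr)v$ is a Laurent polynomial in $u$, and its value at $u=z_j$ is $P(X)v_j$.

Apply this to \eqref{proj} with $i_n=j$. Let $t'=(t_1,\dots,t_{n-1})$ have type $\xi'$, and put $\omega(t')=\prod_{u\in t'}\omega_{\col u,j}(u)$. Clearing denominators and multiplying by $\lambda(t')\omega(t')$, we obtain an identity of Laurent polynomials that can be written as
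\[
\BB_\xi(t',z_j)\,v=\frac{\lambda(t')\,\zeta(t',z_j)}{\omega(t')}\cdot\bigl(\omega w_{\xi'}v_j\bigr)(t').
\]
The second factor is in $\cS_{\xi'}\otimes V(z)$ by Lemmas \ref{rel} and \ref{reg}. The first factor has poles only at $u=z_j$ and $u=\kappa z_j$, $u\in t'$. So the left side has no pole at $\kappa x=z_j$ for $x\in t'$ of color $j-1$. Since $D(t',z_j)$ is divisible by $z_j-\kappa x$, the numerator vanishes there.
\end{proof}

\begin{lem}\label{dim}
We have $\dim\cS^0_\xi\leqslant p(\xi)$. If $z_{i+1}\ne\kappa z_i$ for all $i$, then also $\dim\cF_\xi\leqslant p(\xi)$.
\end{lem}

\begin{proof}
Order the segments linearly so that longer segments are greater. For $F=r/D$ and $\sigma=(a,l)$, choose distinct variables $s_0,\dots,s_{l-1}$ of colors $a,\dots,a+l-1$, and let $t'$ be the other variables. Let $r_\sigma(y,t')$ be the result of the substitution $s_k=\kappa^ky$ in $r$. If there are not enough variables, put $r_\sigma=0$. Let $\cF_\xi^\sigma\subset\cF_\xi$ be defined by the conditions $r_{\sigma'}=0$ for all $\sigma'>\sigma$.

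Take $F\in\cF^\sigma_\xi$. Then $r_\sigma$ vanishes when a variable $u\in t'$ of color $a+k$ takes one of the values
\[
q^{-1}\kappa^ky\quad(1\leqslant k\leqslant l-1),\qquad q\kappa^ky\quad(0\leqslant k\leqslant l-2),\qquad \kappa^ky\quad(k=-1,\,l).
\]
The first two families come from \eqref{wheel}, and the third one produces a longer segment. All these values are distinct, so $r_\sigma$ is divisible by the product $E(y,t')$ of the corresponding linear forms. For each $u\in t'$, the number of factors of $E$ containing $u$ equals the number of factors of $D$ containing $u$ and one of the $s_k$.

By b), $r_\sigma$ is also divisible by $h(y)=\prod_{k=1}^{l-1}\bigl(1-z_{a+k}/(\kappa^ky)\bigr)$. To account for multiple roots, note that consecutive factors of $h$ have different roots by our assumption. So the factors with a given root correspond to conditions b) on disjoint pairs $(s_{k-1},s_k)$, and $r$ lies in the product of their ideals.

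Let $e$ be the number of factors of $D$ containing two of the $s_k$, and write
\[
r_\sigma=y^e\,h(y)\,E(y,t')\,r'.
\]
By a), the exponents of $y$ in $r_\sigma$ lie between $e-l+1$ and $e+\deg_yE$. These are the extreme exponents in $y^ehE$. Hence $r'$ does not depend on $y$.

The function $F'=r'/D(t')$ belongs to $\cF^\sigma_{\xi-|\sigma|}$. Indeed, $y^ehE$ is a nonzero function of $y$ for any values of $t'$, so $r'$ inherits all the vanishing conditions from $r$. For $A\subset t'$, the highest total degree of $E$ in $A$ equals that of $D(t)/D(t')$, and the lowest total degree of both is zero. So $F'$ inherits a) as well.

Thus $F\mapsto F'$ is a linear map $\cF^\sigma_\xi\to\cF^\sigma_{\xi-|\sigma|}$. Its kernel is $\cF_\xi^{\sigma^-}$, where $\sigma^-$ is the predecessor of $\sigma$; the kernel is zero if $\sigma$ is the least segment and $\xi\ne0$. By induction, $\dim\cF^\sigma_\xi$ is at most the number of multisegments of type $\xi$ with no segment greater than $\sigma$. For large $\sigma$ we get $\dim\cF_\xi\leqslant p(\xi)$.

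For $\cS^0_\xi$ the proof is the same with $h=1$. In this case boundedness at zero shows that the exponents of $y$ in $r_\sigma$ are at least $e$.
\end{proof}

We turn to the functions $W_M$. For $y=(y_1,\dots,y_m)$ and $x=(x_1,\dots,x_n)$ define $K(y|x)$ by $K(\varnothing|x)=1$ and
\begin{equation}\label{Krec}
K(y|x)=\sum_{a=1}^n\frac{y_m}{y_m-x_a}\,\beta(y\setminus y_m,x_a)\,\alpha(x\setminus x_a,x_a)\,K(y\setminus y_m\,|\,x\setminus x_a).
\end{equation}
Then $K=0$ for $m>n$. For $m\leqslant n$, iteration of \eqref{Krec} and identity \eqref{fact} give
\begin{equation}\label{Ksym}
[n-m]!\,K(y|x)=\Sym_x\Biggl[\,\prod_{j=1}^m\frac{y_j}{y_j-x_{n-m+j}}\prod_{i<j}\beta(y_i,x_{n-m+j})\prod_{a<b}\alpha(x_a,x_b)\Biggr].
\end{equation}
Up to normalization, $K$ is the function in \cite[Lemma 6.8]{TV}, a partial Izergin determinant. The next lemma is well known, and we include the short proof.

\begin{lem}\label{K}
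The function $K(y|x)$ is symmetric in $y$ and in $x$. The product $K\prod_{j,a}(y_j-x_a)$ is a polynomial divisible by $y_1\cdots y_m$, of degree at most $n$ in each $y_j$ and at most $m$ in each $x_a$. Moreover,
\begin{equation}\label{Klim}
\lim_{x_n\to\infty}K(y|x)=K(y\,|\,x\setminus x_n),\qquad \lim_{y_m\to\infty}K(y|x)=[n-m+1]\,K(y\setminus y_m\,|\,x).
\end{equation}
\end{lem}

\begin{proof}
The claim about the polynomial follows from \eqref{Ksym}. For the rest, we show that
\begin{equation}\label{Ksub}
(q-1)^mq^{m(m-1)/2}K(y|x)=\sum_{y=y'\sqcup y''}(-1)^{|y''|}q^{|y''|(|y''|-1)/2}\,\alpha(x,y')\,\alpha(y',y'').
\end{equation}
The right side $R(y|x)$ is symmetric in $y$, so it has no poles at $y_i=y_j$. As a function of $y_m$ it is bounded at infinity. It vanishes at $y_m=0$, where the terms with $y_m\in y'$ and $y_m\in y''$ cancel in pairs. Since $\alpha(x_a,y_m)=1+(q-1)y_m/(y_m-x_a)$, its residue at $y_m=x_a$ is
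\[
(q-1)\,x_a\,\alpha(x_a,y\setminus y_m)\,\alpha(x\setminus x_a,x_a)\,R(y\setminus y_m\,|\,x\setminus x_a).
\]
Hence $R$ satisfies \eqref{Krec} with the extra factor $(q-1)q^{m-1}$, which proves \eqref{Ksub}. Finally, $R\to R(y\,|\,x\setminus x_n)$ as $x_n\to\infty$, and $R\to(q^n-q^{m-1})R(y\setminus y_m\,|\,x)$ as $y_m\to\infty$.
\end{proof}

By the degree bounds, a limit in several $x_a$, or in several $y_j$, can be taken one variable at a time.

Let $\mu^i_k$ be the number of boxes of $M$ of depth $k$ and color $i$. Then $m^i_k=\mu^i_k-\mu^{i+1}_{k+1}$ is the number of segments that end in such a box. So multisegments correspond bijectively to finitely supported arrays $(\mu^i_k)$ with all $m^i_k\geqslant0$.

\begin{prop}\label{WinF}
We have
\begin{equation}\label{layers}
W_M=\prod_{i,k}[m_k^i]!\ \sum\lambda(t\setminus T_0)\prod_{i\in I}\Biggl(\prod_{k\geqslant0}K(T^{i+1}_{k+1}|\kappa T^i_k)\prod_{k>l}\alpha(T^i_k,T^i_l)\prod_{k>l+1}\beta(T^{i+1}_k,\kappa T^i_l)\Biggr),
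\end{equation}
the sum over all decompositions $t=T_0\sqcup T_1\sqcup\cdots$ with $T_k$ of type $\mu_k$. The function $W_M$ lies in $\cF_\xi$, and $W_M^0=W_M|_{z=0}$.
\end{prop}

\begin{proof}
Group the terms of \eqref{W} according to the sets $T_k$ of variables placed at depth $k$. The pairs of boxes of different depths give the last two products in \eqref{layers}. Among the boxes of depth $k$ and color $i$, those that have a successor come last. So by \eqref{Ksym}, symmetrization over $T_0$ produces $\prod_i[m^i_0]!\,K(T_1^{i+1}|\kappa T^i_0)$. This is symmetric in $T_1$, so we can symmetrize over $T_1$ in the same way, and so on. This proves \eqref{layers}.

The poles at coinciding variables of one color cancel by symmetry, so $W_M=r/D$ with a symmetric Laurent polynomial $r$. Fix a summand in \eqref{layers}, and let $k(u)$ be the depth of a variable $u$. Let $\col y=\col x+1=j$. The summand has a pole at $y=\kappa x$ only if $k(y)>k(x)$. In that case it contains the factor $1-z_j/y$, which gives b).

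Next we check that the residue at this pole vanishes on the wheels. Let $y'=q^{-1}y$. If $k(y')<k(y)$, the factor $\alpha(y,y')$ vanishes. If $k(y')>k(x)+1$, the factor $\beta(y',\kappa x)$ vanishes. Otherwise $k(y')=k(y)=k(x)+1$, and the residue of $K$ vanishes by \eqref{Krec}. Now let $x'=qx$. If $k(x')>k(x)$, the factor $\alpha(x',x)$ vanishes. If $k(y)>k(x')+1$, the factor $\beta(y,\kappa x')$ vanishes. Otherwise $k(x')=k(x)=k(y)-1$, and we use \eqref{Krec} again.

The factors $K$, $\alpha$, $\beta$ have degree zero and stay bounded as $A\to\infty$ or $A\to0$. Hence $W_M\in\cS_{\leqslant0}$ and $W^0_M=W_M|_{z=0}$. Multiply the summand by $\prod_{u\in t}u$ and let $A\to0$. If $A$ meets $T_0$, the result tends to zero. If not, let $k\geqslant1$ be the least depth in $A$. Then some factor $K(T^{i+1}_k|\kappa T^i_{k-1})$ tends to zero by Lemma~\ref{K}. This proves a).
\end{proof}

The algebras $\cS$, $U$ and their pairing are defined over $\Q(q,\kappa)$. To prove an identity over this field we may choose any algebraically independent values of $q$ and $\kappa$. Let $\int$ denote the average over the torus on which all variables have modulus one. Put $\rho(t)=\prod\alpha(u,u')$, the product over ordered pairs of distinct variables of equal color.

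\begin{lem}\label{int}
Let $|q|<1<|\kappa|$. Then $\la F,Y_d\ra=\frac1{d!}\int F/\rho$ for any $F\in\cS_d$.
\end{lem}

\begin{proof}
It suffices to take $F=e_{i_1,k_1}\cdots e_{i_n,k_n}=\Sym\bigl[t_1^{k_1}\cdots t_n^{k_n}\prod_{a<b}\zeta(t_a,t_b)\bigr]$. Since $\rho\,\widehat Y_d=\prod_{a\ne b}\zeta(t_a,t_b)$, we have
\[
\frac1{d!}\int\frac F\rho=\int\frac{t_1^{k_1}\cdots t_n^{k_n}\prod_{a<b}\zeta(t_a,t_b)}{\rho}=\int\frac{t_1^{k_1}\cdots t_n^{k_n}\,\widehat Y_d}{\prod_{a<b}\zeta(t_b,t_a)}.
\]
Away from the coordinate hyperplanes, the integrand has poles only at $t_a=\kappa t_b$ and $t_b=qt_a$ with $a<b$. None of them meets the domain $|t_1|\leqslant\dots\leqslant|t_n|$. So the integral equals \eqref{pair2}.
\end{proof}

In the same way, for $n$ variables of one color and $|q|<1$, identity \eqref{fact} gives
\begin{equation}\label{norm}
\frac1{n!}\int\frac1\rho=\frac1{[n]!}\int\prod_{a<b}\alpha(t_b,t_a)^{-1}=\frac1{[n]!}.
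\end{equation}

Let $F\in\cS^0$ and $t=A\sqcup B$. The limit of $F$ as $A\to\infty$ is obtained by keeping in $r$ and $D$ the terms of degree $\deg_AD$ in $A$. For any set contained in $A$ or containing $A$, this operation preserves the degree of $D$ in that set and does not raise the degree of $r$. It also preserves the wheel conditions within $A$ and within $B$. Hence the limit lies in $\cS^0\otimes\cS^0$. By \eqref{pair1}, $\la F,XY\ra$ is found by expanding $F/\zeta(A,B)$ for $A\to\infty$ and pairing with $X\otimes Y$. Since $\zeta(A,B)\to1$, we get
\begin{equation}\label{limit}
\la F,XY\ra=\Bigl\la\lim_{A\to\infty}F,\ X\otimes Y\Bigr\ra,\qquad X,Y\in U^0,
\end{equation}
where $A$ has the type of $X$.

\begin{prop}\label{pieri}
For any $Y\in U^0$ we have $\la W^0_M,Y_d\,Y\ra=\sum_Lg^M_{d,L}(q)\,\la W^0_L,Y\ra$.
\end{prop}

\begin{proof}
We may assume that $|q|<1<|\kappa|$ and that $t=A\sqcup B$ with $A$ of type $d$. By \eqref{limit} and Lemma~\ref{int}, it is enough to prove that
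\begin{equation}\label{goal}
\frac1{d!}\int\frac1{\rho(A)}\lim_{A\to\infty}W^0_M=\sum_Lg^M_{d,L}(q)\,W^0_L(B),
\end{equation}
where the integral is over $A$, and $B$ is generic.

Take one summand of \eqref{layers} with $z=0$. Let $A_k=A\cap T_k$ and $B_k=B\cap T_k$ have types $d_k$ and $\nu_k=\mu_k-d_k$. The factors $\alpha(A^i_k,A^i_l)$, $k>l$, cancel against $\rho(A)$. The remaining poles of the integrand are at $y=\kappa x$ with $y\in A_k$, $x\in A_l$, $k>l$, and at $x=qy$ with $y\in A_k$, $x\in A_l$, $k\geqslant l$. So we can move the variables of $A_k$ to the circle of radius $\epsilon^k$, $0<\epsilon\leqslant1$, without crossing a pole.

Let $\epsilon\to0$. By \eqref{Ksub}, the integrand is a sum of products of ratios of linear forms in two variables. Hence it has a limit, which can be computed by sending $A_0,A_1,\dots$ to infinity in this order. The convergence is uniform, because each linear form in the denominator, divided by a suitable power of $\epsilon$, stays away from zero. The factors behave as follows.
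\begin{enumerate}\itemsep=0pt
\item[i)] By \eqref{Klim}, $K(T^{i+1}_{k+1}|\kappa T^i_k)$ first becomes $K(T^{i+1}_{k+1}|\kappa B^i_k)$. This is zero unless $\mu^{i+1}_{k+1}\leqslant\nu^i_k$, that is, $d^i_k\leqslant m^i_k$. In that case it then becomes
\[
\frac{[\nu^i_k-\nu^{i+1}_{k+1}]!}{[m^i_k-d^i_k]!}\,K(B^{i+1}_{k+1}|\kappa B^i_k).
\]
\item[ii)] For $k>l$, the factor $\alpha(T^i_k,T^i_l)$ divided by $\alpha(A^i_k,A^i_l)\,\alpha(A^i_l,A^i_k)$ tends to $q^{\nu^i_kd^i_l}\alpha(B^i_k,B^i_l)$.
\item[iii)] For $k>l+1$, the factor $\beta(T^{i+1}_k,\kappa T^i_l)$ tends to $q^{-\mu^{i+1}_kd^i_l}\beta(B^{i+1}_k,\kappa B^i_l)$.
\end{enumerate}
The only dependence on $A$ that survives is $\prod_k\rho(A_k)^{-1}$. There are $d!/\prod_kd_k!$ decompositions of $A$ with given types $d_k$. By \eqref{norm}, the sum of their integrals, divided by $d!$, is $\prod_{i,k}1/[d^i_k]!$.

Let $L$ be the multisegment with the array $(\nu^i_k)$. Sum over the decompositions of $B$, using \eqref{layers} for $L$ and the equality $\nu^i_k-\mu^{i+1}_{k+1}=m^i_k-d^i_k$. The left side of \eqref{goal} becomes
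\begin{equation}\label{hall}
\sum\ \prod_{i\in I}\Biggl(q^{\sum_{k>l}d^i_l(m^i_k-d^i_k)}\prod_k\frac{[m^i_k]!}{[d^i_k]!\,[m^i_k-d^i_k]!}\Biggr)W^0_L(B),
\end{equation}
the sum over all arrays such that $0\leqslant d^i_k\leqslant m^i_k$ and $\sum_kd_k=d$.

It remains to recognize the Hall numbers. Consider $M$ over a field with $q$ elements, and let $M_k$ be the span of the boxes of depth at least $k$. A subrepresentation isomorphic to $d$ is a graded subspace $C$ of type $d$ in the socle of $M$. The $M_k$ induce a filtration of the socle, whose $k$-th quotient has dimension $m^i_k$ in color $i$. Let $d_k$ be the type of $(C\cap M_k)/(C\cap M_{k+1})$. The paths of length $k$ map $M/C$ onto $M_k/(C\cap M_k)$, so $M/C$ has the array $\mu_k-d_k$ and is isomorphic to $L$.

To specify $C$ with given $d_k$, one first chooses its associated graded subspace. This gives the Gaussian binomial coefficients in \eqref{hall}. Then one lifts its $l$-th piece modulo $C\cap M_{l+1}$ for each $l$. This gives the power of $q$. So the coefficient of $W^0_L$ in \eqref{hall} is $g^M_{d,L}(q)$.
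\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{char}]
By Proposition~\ref{pieri}, $\la W^0_M,Y_{d_1}\cdots Y_{d_n}\ra$ is the coefficient of $u_M$ in $u_{d_1}\cdots u_{d_n}$. Such products span $H_q$, so the $W^0_M$ are linearly independent. By Lemma~\ref{dim} they form a basis of $\cS^0$. Let $(f_M)$ be the dual basis of $U^0$. The linear bijection $u_M\mapsto f_M$ sends $u_{d_1}\cdots u_{d_n}$ to $Y_{d_1}\cdots Y_{d_n}$. Hence it is the required algebra isomorphism.

Let $z_{i+1}\ne\kappa z_i$ for all $i$. By Proposition~\ref{WinF} and Lemma~\ref{dim}, the $W_M$ form a basis of $\cF_\xi$, and $F\mapsto F^0$ is bijective. If in addition $V(z)$ is irreducible, Proposition~\ref{inF} gives $\BB_\xi(t)v=\sum_MW_M\,v_M$ with some vectors $v_M$. The degree zero component of $\BB_\xi(t)$ is that of $w_\xi(t)$, which is $\sum_MW^0_Mf_M$ by the definition of $w_\xi$. Hence $v_M=f_Mv$.

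This proves \eqref{BW} in evaluation Verma modules for a dense set of parameters. Each homogeneous component of \eqref{BW} involves finitely many elements of $U$, with coefficients polynomial in $z$. By continuity, \eqref{BW} holds in all evaluation Verma modules, and therefore in their quotients. The formula in Theorem~\ref{char} follows from \eqref{BW} by a change of basis, since $\la W_M,f_L\ra=\delta_{ML}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mirror}]
Treat $q$, $\kappa$, $z_i$ as indeterminates. Let $\theta$ be the involution that replaces each color $i$ by $-i$ and sends
\[
q\mapsto q^{-1},\qquad\kappa\mapsto\kappa^{-1},\qquad z_i\mapsto\kappa^{-1}z_{1-i}.
\]
It preserves $D$ up to a constant, exchanges the two wheel conditions, and preserves conditions a) and b). Let $M^*$ be obtained from $M$ by reversing the segments and negating the colors. Then $\overline W_M=\theta W_{M^*}$. Hence $\overline W_M\in\cF_\xi$, and the $\overline W{}^0_M$ form a basis of $\cS^0$. Let $(\bar f_M)$ be the dual basis of $U^0$. By Theorem~\ref{char}, $\sum_M\overline W_M\bar f_M=\sum_MW_Mf_M$ for generic $z$, and so for all $z$. This gives \eqref{BWbar}.

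By \eqref{limit} and Theorem~\ref{main}, $\lim_{A\to\infty}W^0_M=\sum g^M_{L,L'}(q)\,W^0_L(A)\,W^0_{L'}(B)$. Apply $\theta$ to this identity for $M^*$. Passing to dual representations shows that $g^{M^*}_{L^*,L'^*}=g^M_{L',L}$. Using \eqref{limit} again, we get
\[
\bar f_L\,\bar f_{L'}=\sum_Mg^M_{L',L}(q^{-1})\,\bar f_M.
\]
So $u_M\mapsto\bar f_M$ is an anti-isomorphism $H_{1/q}\to U^0$.

It remains to compute $\la W^0_M,\bar f_d\ra$ for $|M|=d$. Apply $\theta$ to Lemma~\ref{int}. For $|\kappa|<1<|q|$ we get $\la W_M^0,\bar f_d\ra=\frac1{d!}\int W_M^0/\bar\rho$, where $\bar\rho$ is defined like $\rho$ with $\beta$ in place of $\alpha$. In a summand of \eqref{layers} we can now move $T_k$ to the circle of radius $\epsilon^{-k}$ without crossing a pole, and let $\epsilon\to0$. Then $K(T^{i+1}_{k+1}|\kappa T^i_k)\to[\mu^i_k]!/[m^i_k]!$ by \eqref{Klim}, and the factors $\beta$ in \eqref{layers} tend to $1$. Each pair $u\in T^i_k$, $u'\in T^i_l$ with $k>l$ contributes $\alpha(u,u')/\bigl(\beta(u,u')\beta(u',u)\bigr)\to q$. By \eqref{norm} with $q^{-1}$ in place of $q$, each set $T^i_k$ contributes $q^{\mu^i_k(\mu^i_k-1)/2}/[\mu^i_k]!$. All the factorials cancel, and the result is $q^{\sum_id^i(d^i-1)/2}$ for every $M$, as required.
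\end{proof}

\section{Proof of Theorem \ref{tensor}}\label{s:tensor}

The operator $J$ fixes $v_1\otimes v_2$. So a homogeneous element $Z\in U_{\geqslant0}$ sends $v_1\otimes v_2$ to $J\Delta(Z)(v_1\otimes v_2)$. This vector is obtained from
\[
\Phi=\sum_pG_pZ_{(1)}v_1\otimes X_pZ_{(2)}
\]
by applying the second factors to $v_2$. By Theorem~\ref{Neg}(iii) the second factors lie in $U_{\geqslant0}$. Only finitely many terms have the second factor of a given degree.

For $G\in\cS_{\leqslant0}$ write $\psi G=G(t)\prod_{u\in t}\psi_{\col u}(u)$, expanded at infinity. Its homogeneous components lie in $\cS_{\leqslant0}$. Since the $e_{i,k}$ kill $v_1$, formula \eqref{Dl} gives $G_{(1)}\otimes G_{(2)}v_1=\psi G\otimes v_1$. Pair the second factor of $\Phi$ with $G$ and use Theorem~\ref{Neg}(iii):
\begin{align*}
\sum_p\la G_{(1)},X_p\ra\la G_{(2)},Z_{(2)}\ra\,G_pZ_{(1)}v_1
&=\la G_{(2)},Z_{(2)}\ra\,G_{(1)}Z_{(1)}v_1=\la G_{(1)},Z_{(1)}\ra\,Z_{(2)}G_{(2)}v_1\\
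&=\la\psi G,Z_{(1)}\ra\,Z_{(2)}v_1=\sum_p\la G_p*\psi G,Z\ra\,X_pv_1.
\end{align*}
All these sums are finite for degree reasons. Letting $G$ run over the basis $(G_{p'})$, we obtain
\[
Z\,(v_1\otimes v_2)=\sum_{p,p'}\la G_p*\psi G_{p'},Z\ra\,X_pv_1\otimes X_{p'}v_2 .
\]
Now let $Z$ run over the basis elements of $U_{\geqslant0}$ of type $\xi$, multiply by the dual basis elements, and sum. The homogeneous components of $G_p*\psi G_{p'}$ lie in $\cS_{\leqslant0}$, so
\[
w_\xi(t)\,(v_1\otimes v_2)=\sum_{p,p'}(G_p*\psi G_{p'})(t)\,X_pv_1\otimes X_{p'}v_2 ,
\]
the sum over the pairs of total type $\xi$. By the definition of the shuffle product, this is the formula of Theorem~\ref{tensor}.\qed

\end{document}
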